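\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathbb S_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ham}{Ham}

\title{Between Arrow and Gibbard--Satterthwaite: the optimal robustness bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falik and Friedgut proved a robust impossibility theorem for a spectrum of aggregation problems, ranging from the election of a single winner to the choice of a full ranking of $m$ alternatives. It says that a rule which violates independence of rankings at rate $\eps$ is $\mathrm{poly}(m)\eps$-close to a constant or a dictatorship. For full rankings their bound is $O(m^8\eps)$. We determine the best possible bound, up to an absolute constant factor, at every point of the spectrum, for every $m\ge3$ and every number of voters. It is $\Theta(m\eps)$ for full rankings and for a single winner. In all other cases, if the outcome sorts the alternatives into classes of sizes $\lambda_1\ge\lambda_2\ge\cdots$, it is $\Theta\bigl(m^2\lambda_2\eps/(m-\lambda_1)\bigr)$, which is at most $O(m^2\eps)$. We also find the optimal bounds when distance is measured by the number of misplaced alternatives, with or without weights. For full rankings this gives a two-query dictatorship test whose soundness depends neither on the number of voters nor on the number of alternatives.
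\end{abstract}

\section{Introduction}

Suppose that $n$ voters each rank $m\ge3$ alternatives. Arrow's theorem \cite{Arr} concerns \emph{social welfare functions} (SWFs), which turn the votes into a ranking. The Gibbard--Satterthwaite theorem \cite{Gib,Sat} concerns \emph{social choice functions} (SCFs), which select a winner. In both cases a short list of requirements leaves room only for dictatorships. A \emph{robust} version of such a theorem describes the rules that meet the requirements on most inputs. For Arrow's theorem such versions were proved by Kalai \cite{Kal}, Mossel \cite{Mos} and Keller \cite{Kel}. For the Gibbard--Satterthwaite theorem see \cite{FKKN,MR}.

Falik and Friedgut \cite{FF} treated SWFs, SCFs and many intermediate kinds of rules at once. Their requirement, which goes back to Dokow and Holzman \cite{DH}, is \emph{independence of rankings} (IR): the fate of an alternative should depend only on the ranks that the voters give to that alternative. Using the representation theory of the symmetric group they proved the following theorem, whose terms are defined in Section~\ref{sec:results}.

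\begin{theorem}[Falik--Friedgut]\label{thm:FF}
An $\eps$-IR social welfare function is $O(m^8\eps)$-close to a constant or a dictatorship. For every fixing subgroup $H$, the same holds for $H$-social aggregators with a bound $O_H(\mathrm{poly}(m)\eps)$.
\end{theorem}

The polynomial that comes out of their proof lies between $m^7$ and $m^8$, depending on $H$. We know of no later improvement of these bounds. The closest subsequent work is of two kinds. Alekseev and Filmus \cite{AF} and Filmus \cite{Fil26} proved robust theorems for other aggregation problems, in which independence is exact and the outcome is allowed to be inconsistent with small probability. The second paper includes the aggregation of permutations. In both papers the constants may depend on the number of alternatives. In another direction, Filmus \cite{Fil21} proved a sharp Friedgut--Kalai--Naor (FKN) theorem for a Boolean function of one permutation, with constants independent of $m$.

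In this paper we find the true dependence on $m$ and $H$ in Theorem~\ref{thm:FF}. The normalization of $\eps$ makes one factor of $m$ unavoidable, so the natural guess is $O(m\eps)$. We show that the guess is right at both ends of the spectrum. It is wrong in between: already for the election of a committee of two, the answer is $\Theta(m^2\eps)$. The reason is that the seats of a committee can be shared among several voters, whose nominees seldom coincide. We prove that every nearly IR rule is close to such a sharing of seats, and the optimal bounds follow by counting coincidences.

The smallest nonzero eigenvalue of the quadratic form used in \cite{FF} has order $1/m^2$, so the bound $O(m\eps)$ cannot be reached through its spectral gap alone. We use an $L_1$ estimate instead. It rests on pairing up the alternatives, an idea borrowed from the random sub-cube method of Filmus \cite{Fil16,Fil21}.

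\section{Structure of the Paper}
\begin{itemize}
\item Section~\ref{sec:results} contains the definitions and the theorems, and Section~\ref{sec:outline} outlines the argument.
\item Section~\ref{sec:background} lists the standard facts on product spaces that we use.
\item Section~\ref{sec:proof} states a sequence of lemmas and derives the theorems from them, upper bounds first.
\item The lemmas are proved in Section~\ref{sec:lemmas}, except for a lemma of FKN type, which is proved in Section~\ref{sec:FKN}.
\item Section~\ref{sec:SP} gives the consequence for strategy-proofness, and Section~\ref{sec:further} raises some questions.
\end{itemize}

\section{Results}\label{sec:results}

Throughout, $m\ge3$ and $n\ge1$. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute. A \emph{profile} is an element $x=(x_1,\dots,x_n)$ of $\Sm^n$, where $x_i(r)$ is the alternative that voter $i$ puts at rank $r$. Random profiles are uniform. We write $x_{-i}$ for the votes of all voters but $i$, and
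\[
X_j=\bigl(x_1^{-1}(j),\dots,x_n^{-1}(j)\bigr)\in[m]^n
\]
for the ranks given to alternative $j$. It is convenient to add a voter $0$ whose vote $x_0$ is always the identity.

\subsection{Aggregators and Independence of Rankings}

A \emph{fixing subgroup} $H\le\Sm$ consists of the permutations that preserve each part of a partition $R_1,\dots,R_k$ of the ranks, where $k\ge2$. We put $\lambda_a=|R_a|$, number the parts so that
\[
\lambda_1\ge\lambda_2\ge\dots\ge\lambda_k\ge1,\qquad\text{and set}\qquad s=m-\lambda_1 .
\]
Note that $\lambda_a\le m/2$ for $a\ge2$. An \emph{$H$-social aggregator}, or just \emph{aggregator}, is a function $f:\Sm^n\to\Sm/H$. We identify the coset of a ranking $y$ with $(y(R_1),\dots,y(R_k))$. Thus $f(x)$ is an ordered partition $(A_1(x),\dots,A_k(x))$ of the alternatives into \emph{classes}, with $|A_a(x)|=\lambda_a$. We write $f_j(x)=a$ if $j\in A_a(x)$. The classes of a second aggregator $g$ are denoted by $A^g_a$. SWFs are the case $k=m$, and SCFs are the case $s=1$.

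\begin{definition}
An aggregator $g$ is \emph{trivial} if there are $i\in\{0,\dots,n\}$ and a partition $R'_1,\dots,R'_k$ of $[m]$ such that $A^g_a(x)=x_i(R'_a)$ for all $a$ and $x$.
\end{definition}

For $i=0$ these are the constants, and for $i\ge1$ they are the dictatorships of Theorem~\ref{thm:FF}.

In \cite{FF} the fate of an alternative in class $a$ is encoded by the uniform probability vector on $R_a$. The squared Euclidean distance between two such vectors is
\[
\Delta(a,b)=\one_{a\ne b}\Bigl(\frac1{\lambda_a}+\frac1{\lambda_b}\Bigr).
\]

\begin{definition}[\cite{FF}]
With $y_i\in\Sm$ uniform and independent of $x$, let
\[
IR(f)=\sum_{i\in[n]}\sum_{j\in[m]}\E\Bigl[\one_{x_i^{-1}(j)=y_i^{-1}(j)}\,\Delta\bigl(f_j(x),f_j(x_{-i},y_i)\bigr)\Bigr].
\]
The aggregator $f$ is \emph{$\eps$-IR} if $IR(f)\le\eps$.
\end{definition}

For SWFs $\Delta(a,b)=2\cdot\one_{a\ne b}$, so up to a factor of $2$ this is the rate of violated constraints.

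\subsection{Main Theorem}

Let $P(f)$ be the minimum of $\Pr[f(x)\ne g(x)]$ over all trivial $g$, and define
\[
K_H=\begin{cases} m & \text{if } s=1,\\[2pt] m^2\lambda_2/s & \text{if } s\ge2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Every $H$-social aggregator $f$ satisfies
\[
P(f)=O\bigl(K_H\cdot IR(f)\bigr).
\]
Conversely, for all $m$, $n$ and $H$ there is a nontrivial $f$ with $P(f)\ge K_H\cdot IR(f)/8$.
\end{theorem}

We always have $m\le K_H\le m^2$. Here are some values.
\begin{center}
\begin{tabular}{l|c}
Outcome & Order of $K_H$\\ \hline
a full ranking & $m$\\
a single winner & $m$\\
a committee of any size between $2$ and $m-2$ & $m^2$\\
an ordered list of $s\ge2$ winners & $m^2/s$\\
$k$ tiers of equal size & $m^2/k$
\end{tabular}
\end{center}

\subsection{A Dictatorship Test}

The distance $P(f)$ charges the same for one misplaced alternative as for many. A finer distance is
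\[
\Ham(f)=\min_{g\text{ trivial}}\ \Pr_{x,j}[f_j(x)\ne g_j(x)],
\]
where $j\in[m]$ is uniform. Consider the following test. Choose $j$ and $x$ at random, choose a uniform profile $y$ in which every voter gives $j$ the same rank as in $x$, and reject if $f_j(x)\ne f_j(y)$. Trivial aggregators always pass. Let $\rho(f)$ be the probability of rejection.

\begin{theorem}\label{thm:test}
For SWFs and SCFs, $\Ham(f)=O(\rho(f))$. Whenever $s\ge2$,
\[
\Ham(f)=O\left(\frac ms+\sqrt{\frac{m\lambda_2}{s}}\right)\rho(f).
\]
For all $m$, $n$ and $H$ these bounds are attained, up to an absolute constant, by a nontrivial $f$.
\end{theorem}

For SWFs, Lemma~\ref{lem:basic} gives $\rho(f)\le IR(f)/2$. So an $\eps$-IR social welfare function and a suitable trivial one disagree, on average, on only an $O(\eps)$ fraction of the alternatives.

\subsection{A Spectrum of Distances}

Theorem~\ref{thm:test} is one case of a result in which the classes carry weights. For $a\in[k]$ let $F_{j,a}=\one_{j\in A_a(x)}$, and put
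\[
v_a=\sum_j\E\Var(F_{j,a}\mid X_j),\qquad d_a(f,g)=\E\,|A_a\setminus A_a^g| .
\]
Thus $v_a$ measures the violation of IR in class $a$. Class $1$ is determined by the others, so we give weights only to those. For $w=(w_2,\dots,w_k)$ with positive entries let
\[
V_w(f)=\sum_{a\ge2}w_av_a,\qquad D_w(f)=\min_{g\text{ trivial}}\sum_{a\ge2}w_a\,d_a(f,g).
\]

The largest ratio $D_w/V_w$ turns out to arise when two voters share the places in classes $2,\dots,k$, and their conflicts are settled by an order of priority. The next definition describes this situation.

\begin{definition}\label{def:split}
A \emph{split} is a pair of nonnegative integer vectors $t',t''$, indexed by $\{2,\dots,k\}$, with $t'_a+t''_a=\lambda_a$. It is \emph{proper} if neither vector is zero. For a vector $t$ and a set $B$ of indices we write $t(B)=\sum_{a\in B}t_a$. Given a split and a linear order $\prec$ on $\{2,\dots,k\}$, let
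\begin{equation}\label{eq:kappa}
\kappa_a=\kappa_a^{\prec}=t'_a\sum_{b\preceq a}t''_b+t''_a\sum_{b\prec a}t'_b .
\end{equation}
Then $\kappa(B)=t'(B)t''(B)$ for every initial segment $B$ of $\prec$. With $\psi(u)=\min(u,\sqrt u)$, define
\[
\Gamma(w)=\max_{t',t'',\prec}\ \frac{\min(w\cdot t',\,w\cdot t'')}{\sum_{a\ge2}w_a\,\psi(\kappa_a/m)},
\]
where the maximum is over proper splits and all orders. If $s=1$ there is no proper split, and we put $\Gamma(w)=1$.
\end{definition}

\begin{theorem}\label{thm:weights}
For all $m,n,H$ and $w$, every aggregator satisfies $D_w(f)=O(\Gamma(w)V_w(f))$. Some nontrivial aggregator that depends on one voter only satisfies $D_w(f)\ge\Gamma(w)V_w(f)/176$.
\end{theorem}

The proof in \cite{FF} measures closeness by the squared $L_2$ distance between matrix encodings of the outcomes. In our notation this distance is
\[
L(f)=\min_{g\text{ trivial}}\E\sum_j\Delta\bigl(f_j(x),g_j(x)\bigr).
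\]

\begin{corollary}\label{cor:L2}
Every aggregator satisfies $L(f)=O(K_H\cdot IR(f))$. More precisely, the least $K$ such that $L(f)\le K\cdot IR(f)$ for all $f$ is $\Theta(m\Gamma(w))$, where $w_a=1/\lambda_a$.
\end{corollary}

\subsection{The Structure of Nearly IR Aggregators}

A \emph{seat} is a pair $(i,r)\in\{0,\dots,n\}\times[m]$. Its \emph{nominee} in the profile $x$ is the alternative $x_i(r)$. For a set $T$ of seats, $x(T)$ denotes the set of their nominees. All our upper bounds come from the following theorem, in which nothing is lost as $m$, $n$ or $k$ grows.

\begin{theorem}\label{thm:seats}
For every aggregator $f$ there are pairwise disjoint sets of seats $T_2,\dots,T_k$, with $|T_a|=\lambda_a$, such that for every $a\ge2$
\[
e_a:=\E\,|A_a(x)\setminus x(T_a)|=O(v_a+v_a^2).
\]
\end{theorem}

The term $v_a^2$ cannot be dropped; see Remark~\ref{rem:square}.

\section{Structure of the Proof}\label{sec:outline}

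As in \cite{FF}, we first show that a nearly IR aggregator is nearly a sum of contributions of single voters, and then apply a theorem of FKN type. We do both steps for one class at a time, so that all our functions are scalar.

\begin{itemize}
\item Fix a class $a$, and let $p_j(X_j)$ be the conditional probability that $j$ belongs to it. The class has a fixed size, so $\sum_jp_j(X_j)$ is within $2v_a$ of a constant in $L_1$.
\item After we pair up the alternatives and condition on the unordered ranks of each pair, this becomes a sum of independent bounded variables. A fourth moment estimate turns the $L_1$ bound into an $L_2$ bound $O(v_a+v_a^2)$. A diagonalization then shows that the $p_j$ are close to a common function of degree one, up to additive constants.
\item An FKN lemma rounds this function to a sum of indicators, which is the same as a set of seats.
\item Two seats of different voters have the same nominee with probability $1/m$, and then one of them is wasted. Hence most seats belong to one voter, and counting the wasted seats gives the upper bounds.
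\item For the lower bounds we reverse the last step, and build aggregators from seats shared between voters $0$ and $1$.
\end{itemize}

\section{Functions on Product Spaces}\label{sec:background}

Let $\Omega$ be a finite set with the uniform measure. Every $p:\Omega^n\to\R$ has an orthogonal decomposition $p=\sum_{d=0}^np^{=d}$. Here $p^{=d}$ lies in the span of the products of $d$ mean-zero functions of distinct coordinates. We write $p^{\ge2}=\sum_{d\ge2}p^{=d}$ and $\|p\|^2=\E p^2$. Suppose that an operator on $\R^\Omega$ fixes the constants and multiplies mean-zero functions by $\tau$. Then its $n$th tensor power multiplies $p^{=d}$ by $\tau^d$.

The Efron--Stein inequality \cite{ES} states that if $G$ is a function of independent variables $\xi_1,\dots,\xi_n$, then $\Var G\le\sum_i\E\Var(G\mid\xi_{-i})$.

For $m\ge4$, the Kneser graph on the $2$-subsets of $[m]$, in which disjoint sets are adjacent, has the eigenvalue $\binom{m-2}2$ on the constants, and the eigenvalues $-(m-3)$ and $1$ on their orthogonal complement \cite[Chapter 9]{GR}. Its random walk operator therefore has norm at most $2/(m-2)$ on mean-zero functions, and so do the tensor powers of this operator. In other words, if $(Q_i,Q'_i)$, $i\in[n]$, are independent uniform pairs of disjoint $2$-subsets, then for all real functions $G,G'$
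\begin{equation}\label{eq:kneser}
\Cov\bigl(G(Q),G'(Q')\bigr)\le\frac2{m-2}\sqrt{\Var G(Q)\Var G'(Q')} .
\end{equation}

Finally, the function $\psi(u)=\min(u,\sqrt u)$ is increasing and concave on $[0,\infty)$, and
\begin{equation}\label{eq:psi}
u=\psi(u)\max(1,\sqrt u),\qquad \psi(u+u^2)\le2u,\qquad\psi(Cu)\le C\psi(u)\quad(C\ge1).
\end{equation}

\section{The Proof}\label{sec:proof}

We begin by expressing the measures of violation through the numbers $v_a$.

\begin{lemma}\label{lem:basic}
Let $f$ and $g$ be aggregators.
\begin{enumerate}
\item $\rho(f)=\frac1m\sum_{a\ge1}v_a$.
\item $IR(f)\ge\frac2m\sum_{a\ge1}v_a/\lambda_a$, with equality if $f$ depends on one voter only.
\item $v_1\le\sum_{a\ge2}v_a$ and $d_1(f,g)\le\sum_{a\ge2}d_a(f,g)$.
\item Let $\Phi(x)\subseteq[m]$ be such that for each $j$ the event $j\in\Phi(x)$ is determined by $X_j$. Then $v_a\le\E|A_a\sd\Phi|$. In particular $v_a\le2d_a(f,g)$ if $g$ is trivial.
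\end{enumerate}
\end{lemma}

\subsection{One Class}

The first lemma is the main analytic step.

\begin{lemma}\label{lem:linear}
For each class $a$ there are functions $h_0,\dots,h_n:[m]\to\R$ such that
\[
\sum_j\E\Bigl(F_{j,a}-\sum_{i=0}^nh_i\bigl(x_i^{-1}(j)\bigr)\Bigr)^2\le144\,(v_a+v_a^2).
\]
\end{lemma}

\begin{lemma}\label{lem:FKN}
Let $z_0,\dots,z_n$ be independent random variables on a finite probability space, and let $F$ be a $\{0,1\}$-valued random variable on the same space with $\E F\le1/2$. Suppose that $\E(F-\sum_iY_i)^2\le\delta$, where $Y_i$ is a real function of $z_i$. Then there are $\{0,1\}$-valued functions $B_i$ with $\E|F-\sum_iB_i(z_i)|=O(\delta)$.
\end{lemma}

Together they give Theorem~\ref{thm:seats} for a single class.

\begin{lemma}\label{lem:oneclass}
For each $a\ge2$ there is a set $T$ of $\lambda_a$ seats with $\E|A_a\setminus x(T)|=O(v_a+v_a^2)$.
\end{lemma}

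\subsection{Many Classes}

\begin{proof}[Proof of Theorem~\ref{thm:seats}]
Take the sets $T_a$ given by Lemma~\ref{lem:oneclass}, and let $\eta_a=\E|A_a\setminus x(T_a)|$. We only have to make the sets disjoint. In every profile, at least $|A_a\cap x(T_a)|$ of the $\lambda_a$ seats of $T_a$ have their nominee in $A_a$. Hence
\[
\sum_{(i,r)\in T_a}\Pr[x_i(r)\notin A_a]\le\eta_a .
\]
Delete from $T_a$ the seats with $\Pr[x_i(r)\in A_a]\le1/2$. There are at most $2\eta_a$ of them. The remaining sets are disjoint because the classes are. Now restore the sizes $\lambda_a$ by adding distinct unused seats. The new sets satisfy $e_a\le3\eta_a$.
\end{proof}

From now on $T_a$ and $e_a$ are as in Theorem~\ref{thm:seats}. The next lemma counts the wasted seats.

\begin{lemma}\label{lem:collisions}
For every $w$ there is a split $t',t''$ such that
\[
D_w(f)\le w\cdot e+2\min(w\cdot t',\,w\cdot t'')
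\]
and $t'(B)\,t''(B)\le4m\,e(B)$ for every $B\subseteq\{2,\dots,k\}$.
\end{lemma}

\begin{lemma}\label{lem:order}
Let $t',t''$ be a split, and let $u$ be a vector with $t'(B)t''(B)\le u(B)$ for every $B\subseteq\{2,\dots,k\}$. Then for every $w$ there is an order $\prec$ with
\[
\sum_{a\ge2}w_a\psi(\kappa^\prec_a/m)\le\sum_{a\ge2}w_a\psi(u_a/m).
\]
\end{lemma}

\begin{lemma}\label{lem:gamma}
Let $s\ge2$, and put $\gamma(t)=\max\bigl(m/t,\sqrt{m\lambda_2/t}\bigr)$. Then $\Gamma(w)\ge\gamma(s)/2$ for every $w$. If $w_a\le1$ for all $a$, then $\Gamma(w)\le2\gamma\bigl(\sum_{a\ge2}w_a\lambda_a\bigr)$.
\end{lemma}

\subsection{Robustness}

We write $\one$ for the all-ones weight vector.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $V=V_{\one}(f)$ and $\bar e=\sum_{a\ge2}e_a$, so that $\bar e=O(V+V^2)$. Apply Lemma~\ref{lem:collisions} with $w=\one$. The totals of $t'$ and $t''$ have sum $s$ and product at most $4m\bar e$. The smaller total is therefore at most $8m\bar e/s$, and it is zero if $s=1$. Thus
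\begin{equation}\label{eq:D1}
D_{\one}(f)\le17\,\frac ms\,\bar e,\qquad\text{and}\qquad D_{\one}(f)\le\bar e\quad\text{if }s=1 .
\end{equation}
Clearly $P(f)\le\min(1,D_{\one}(f))$. Using \eqref{eq:D1} when $V\le1$, and $P(f)\le1$ otherwise, we obtain
\begin{equation}\label{eq:PV}
P(f)=O\Bigl(\frac ms\,V\Bigr),\qquad\text{and}\qquad P(f)=O(V)\quad\text{if }s=1 .
\end{equation}
By Lemma~\ref{lem:basic}, $V\le m\lambda_2\,IR(f)/2$, and the bound follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weights}]
Let $\Sigma=\sum_{a\ge2}w_a\psi(e_a)$. By Theorem~\ref{thm:seats} and \eqref{eq:psi}, $\Sigma=O(V_w(f))$. We bound the two terms in Lemma~\ref{lem:collisions}.

We have $e_a\le\lambda_a\le\lambda_2$. Also $\sqrt{\lambda_2}\le2\Gamma(w)$, by Lemma~\ref{lem:gamma} if $s\ge2$ and trivially if $s=1$. So \eqref{eq:psi} gives $w\cdot e\le\sqrt{\lambda_2}\,\Sigma\le2\Gamma(w)\Sigma$.

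The second term vanishes unless the split is proper. If it is proper, Lemma~\ref{lem:order} with $u=4me$ and the definition of $\Gamma$ give
\[
\min(w\cdot t',w\cdot t'')\le\Gamma(w)\sum_{a\ge2}w_a\psi(4e_a)\le4\Gamma(w)\Sigma .
\]
Altogether $D_w(f)\le10\,\Gamma(w)\Sigma$.
\end{proof}

\subsection{Tightness}

We use two constructions.

\begin{lemma}\label{lem:ex1}
If $s\ge2$, there is an aggregator $f$, depending only on $x_1$, with
\[
P(f)\ge\frac{\lambda_1}{2m}\qquad\text{and}\qquad IR(f)\le\frac{4\lambda_1}{mK_H}.
\]
\end{lemma}

\begin{lemma}\label{lem:ex2}
Given $w$, a split and an order, let $\Psi=\sum_{a\ge2}w_a\psi(\kappa_a/m)$. There is an aggregator $f$, depending only on $x_1$, with
\[
V_w(f)\le4\Psi\qquad\text{and}\qquad 2D_w(f)\ge\tfrac1{11}\min(w\cdot t',w\cdot t'')-4\Psi .
\]
\end{lemma}

Note also that some nontrivial aggregator depends only on $x_1$. Indeed, if $N=|\Sm/H|\ge3$, then $N^{m!}$ aggregators depend only on $x_1$, and only $2N$ of them are trivial.

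\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $s\ge2$ use Lemma~\ref{lem:ex1}. For $s=1$ take any nontrivial $f$ depending only on $x_1$. In this case $d_2(f,g)=\Pr[f\ne g]$, and Lemma~\ref{lem:basic} gives
\[
IR(f)=\frac2m\Bigl(\frac{v_1}{m-1}+v_2\Bigr)\le\frac3m\,v_2\le\frac6m\,P(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weights}]
By Lemma~\ref{lem:basic}, every $f$ has $D_w(f)\ge V_w(f)/2$. This suffices if $\Gamma(w)\le88$. Otherwise apply Lemma~\ref{lem:ex2} to a proper split and an order that attain $\Gamma(w)$. Then $\Psi>0$, and
\[
2D_w(f)\ge\Bigl(\frac{\Gamma(w)}{11}-4\Bigr)\Psi\ge\frac{\Gamma(w)}{22}\Psi\ge\frac{\Gamma(w)}{88}V_w(f).
\]
In particular $D_w(f)>0$, so $f$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test} and Corollary~\ref{cor:L2}]
We have $m\Pr_{x,j}[f_j\ne g_j]=\sum_{a\ge1}d_a(f,g)$. So by Lemma~\ref{lem:basic},
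\[
D_{\one}(f)\le m\Ham(f)\le2D_{\one}(f),\qquad V_{\one}(f)\le m\rho(f)\le2V_{\one}(f).
\]
If $s=1$ then $\Gamma(\one)=1$. If $s\ge2$ then $\Gamma(\one)=\Theta(\gamma(s))$ by Lemma~\ref{lem:gamma}, and for SWFs $\gamma(s)=m/(m-1)$. Thus Theorem~\ref{thm:test} is the case $w=\one$ of Theorem~\ref{thm:weights}.

Now let $w_a=1/\lambda_a$. We have $\E\sum_j\Delta(f_j,g_j)=2\sum_{a\ge1}d_a(f,g)/\lambda_a$. Since $\lambda_1$ is the largest size, Lemma~\ref{lem:basic} gives $2D_w(f)\le L(f)\le4D_w(f)$ and $m\,IR(f)\ge2V_w(f)$. It also gives $m\,IR(f)\le4V_w(f)$ when $f$ depends on one voter. By Theorem~\ref{thm:weights}, the best constant is $\Theta(m\Gamma(w))$. For $s=1$ we have $m\Gamma(w)=K_H$. For $s\ge2$ we have $\sum_{a\ge2}w_a\lambda_a=k-1\ge s/\lambda_2$, so Lemma~\ref{lem:gamma} gives $m\Gamma(w)\le2m\gamma(s/\lambda_2)=2K_H$.
\end{proof}

\begin{remark}\label{rem:square}
If Theorem~\ref{thm:seats} held with $e_a=O(v_a)$, then \eqref{eq:D1} would give $\Ham(f)=O(\rho(f))$ for committees of size $\lfloor m/2\rfloor$. By Theorem~\ref{thm:test}, a factor of order $\sqrt m$ is needed there.
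\end{remark}

\section{Proofs for Section~\ref{sec:proof}}\label{sec:lemmas}

\subsection{Proofs of the Lemmas for One Class}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $p_{j,a}=\E[F_{j,a}\mid X_j]$, so that $v_a=\sum_j\E\,p_{j,a}(1-p_{j,a})$.

(1) Given $j$ and $X_j$, the two profiles of the test are independent and identically distributed. So the test rejects with conditional probability $\sum_ap_{j,a}(1-p_{j,a})$.

(2) The event $x_i^{-1}(j)=y_i^{-1}(j)$ has probability $1/m$, whatever $x$ is. Given this event, $X_j$ and $x_{-i}$, the votes $x_i$ and $y_i$ are independent and identically distributed. Therefore
\begin{equation}\label{eq:ES}
\sum_{i,j}\E\Bigl[\one_{x_i^{-1}(j)=y_i^{-1}(j)}\bigl(F_{j,a}(x)-F_{j,a}(x_{-i},y_i)\bigr)^2\Bigr]
=\frac2m\sum_{i,j}\E\Var(F_{j,a}\mid X_j,x_{-i})\ge\frac2m\,v_a .
\end{equation}
The last step is the Efron--Stein inequality, which applies because the votes remain independent given $X_j$. It is an equality if $f$ depends on one voter. Now divide by $\lambda_a$ and sum over $a\in[k]$, using $\Delta(f_j(x),f_j(x'))=\sum_a(F_{j,a}(x)-F_{j,a}(x'))^2/\lambda_a$.

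(3) We have $p_{j,1}(1-p_{j,1})=\sum_{a\ge2}p_{j,1}p_{j,a}\le\sum_{a\ge2}(1-p_{j,a})p_{j,a}$. Also $|A_1\setminus A_1^g|=|A_1^g\setminus A_1|$, and each element of $A_1^g\setminus A_1$ lies in $A_a\setminus A_a^g$ for some $a\ge2$.

(4) Among the functions of $X_j$, the closest to $F_{j,a}$ in $L_2$ is $p_{j,a}$. Compare it with $\one_{j\in\Phi}$ and sum over $j$. For the last assertion take $\Phi=A_a^g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We drop the index $a$. Define $p_j:[m]^n\to[0,1]$ by $p_j(X_j)=\E[F_j\mid X_j]$, and let
\[
h=\frac1m\sum_jp_j^{=1},\qquad U=\sum_j\Bigl(\|p_j^{=1}-h\|^2+\|p_j^{\ge2}\|^2\Bigr).
\]
Write $h(z)=\sum_{i=1}^nh_i(z_i)$ and put $h_0(j)=\E p_j$. By orthogonality, the left-hand side in the lemma equals $v+U$. It remains to bound $U$.

Let $S=\sum_jp_j(X_j)$. Since $\sum_jF_j=\lambda$ and $\E|F_j-p_j(X_j)|=2\E\,p_j(1-p_j)$,
\begin{equation}\label{eq:L1}
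\E|S-\lambda|\le2v .
\end{equation}

\emph{Pairing the alternatives.} Let $\cM$ be a set of $\lfloor m/2\rfloor$ disjoint pairs of alternatives, to be chosen below. For a pair $\sigma=\{j,l\}$ let
\[
Q_\sigma=\bigl(\{x_i^{-1}(j),x_i^{-1}(l)\}\bigr)_{i\in[n]},\qquad Y_\sigma=p_j(X_j)+p_l(X_l),\qquad W_\sigma=\Var(Y_\sigma\mid Q_\sigma).
\]
Then $0\le Y_\sigma\le2$ and $0\le W_\sigma\le1$. Let $\cF=(Q_\sigma)_{\sigma\in\cM}$. Given $\cF$, the profile is determined by independent fair coins, one for each voter and each pair of $\cM$. If $m$ is odd, the ranks of the unpaired alternative are determined by $\cF$. Hence
\[
Z:=S-\E[S\mid\cF]=\sum_{\sigma\in\cM}\bigl(Y_\sigma-\E[Y_\sigma\mid Q_\sigma]\bigr).
\]
Given $\cF$, the summands are independent, have mean zero and variances $W_\sigma$, and are at most $2$ in absolute value. Put $W=\sum_{\sigma\in\cM}W_\sigma$ and $\mu=\E W=\E Z^2$.

\emph{The second moment.} Fix $\sigma=\{j,l\}$, and let $p=p_j+p_l$, $q=p_j-p_l$ and $\theta=1/(m-1)\le1/2$. The vector $X_l$ is obtained from $X_j$ by moving each coordinate independently to a uniform different value. In one coordinate, this operation multiplies mean-zero functions by $-\theta$. So $\E\,p_j(X_j)p_l(X_l)=\sum_d(-\theta)^d\langle p_j^{=d},p_l^{=d}\rangle$, which gives
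\[
\E Y_\sigma^2=\sum_d\Bigl(\frac{1+(-\theta)^d}2\|p^{=d}\|^2+\frac{1-(-\theta)^d}2\|q^{=d}\|^2\Bigr).
\]
Given $Q_\sigma$, the vectors $X_j$ and $X_l$ have the same law. Thus $\E[Y_\sigma\mid Q_\sigma]=\E[p(X_j)\mid Q_\sigma]$. The second moment of this variable is $\E\,p(X_j)p(X_j')$, where $X_j'$ is a conditionally independent copy of $X_j$ given $Q_\sigma$. In passing from $X_j$ to $X'_j$, each coordinate independently stays put with probability $1/2$ and otherwise moves to a uniform different value. So this second moment is $\sum_d\tau^d\|p^{=d}\|^2$, where $\tau=(1-\theta)/2$. Subtracting,
\[
\E W_\sigma=\sum_d\left[\Bigl(\frac{1+(-\theta)^d}2-\tau^d\Bigr)\|p^{=d}\|^2+\frac{1-(-\theta)^d}2\|q^{=d}\|^2\right].
\]
For $d=0$ both coefficients vanish. For $d=1$ they are $0$ and $(1+\theta)/2$. For $d\ge2$ both are at least $1/4$: the first is at least $\frac12-\frac14$ when $d=2$ and at least $\frac7{16}-\frac18$ when $d\ge3$, and the second is at least $\frac38$. By the parallelogram law,
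\[
\E W_\sigma\ge\frac12\Bigl(\|p_j^{=1}-p_l^{=1}\|^2+\|p_j^{\ge2}\|^2+\|p_l^{\ge2}\|^2\Bigr).
\]
The average of the right-hand side over all pairs $\{j,l\}$ is
\[
\frac1{m-1}\sum_j\|p_j^{=1}-h\|^2+\frac1m\sum_j\|p_j^{\ge2}\|^2\ge\frac Um .
\]
By averaging over $\cM$, we can therefore fix $\cM$ so that
\begin{equation}\label{eq:mu}
\mu\ge\lfloor m/2\rfloor\,U/m\ge U/3 .
\end{equation}

\emph{The fourth moment.} For distinct $\sigma,\sigma'\in\cM$, inequality \eqref{eq:kneser} applies to $(Q_\sigma,Q_{\sigma'})$ and gives $\Cov(W_\sigma,W_{\sigma'})\le(\Var W_\sigma+\Var W_{\sigma'})/(m-2)$. (When $m=3$ there is only one pair in $\cM$.) Since $|\cM|-1\le(m-2)/2$ and $0\le W_\sigma\le1$,
\[
\Var W\le2\sum_{\sigma\in\cM}\Var W_\sigma\le2\mu .
\]
Conditional independence gives $\E[Z^4\mid\cF]\le3W^2+4W$. Hence $\E Z^4\le3\mu^2+10\mu$.

\emph{Conclusion.} By \eqref{eq:L1} and Jensen's inequality, $\E|Z|\le2\E|S-\lambda|\le4v$. H\"older's inequality yields
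\[
\mu^3=(\E Z^2)^3\le(\E|Z|)^2\,\E Z^4\le16v^2(3\mu^2+10\mu).
\]
So $\mu^2\le48v^2\mu+160v^2$, and therefore $\mu\le48v^2+13v$. With \eqref{eq:mu} this gives $v+U\le40v+144v^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oneclass}]
Let $J$ be a uniform alternative, independent of $x$, and let
\begin{equation}\label{eq:z}
z_i=x_i^{-1}(J),\qquad i=0,\dots,n .
\end{equation}
Then $z_0=J$, and $z_0,\dots,z_n$ are independent and uniform in $[m]$. The variable $F=F_{J,a}$ has mean $\lambda_a/m\le1/2$. By Lemma~\ref{lem:linear}, we may apply Lemma~\ref{lem:FKN} to it with $\delta=144(v_a+v_a^2)/m$. Let $T=\{(i,r):B_i(r)=1\}$, and let $N_j$ be the number of seats of $T$ whose nominee is $j$. Then $N_J=\sum_iB_i(z_i)$, so
\[
\eta:=\sum_j\E|F_{j,a}-N_j|=O(v_a+v_a^2).
\]
Clearly $\E|A_a\setminus x(T)|\le\eta$. Since $\sum_jN_j=|T|$ and $\sum_jF_{j,a}=\lambda_a$, we also have $\bigl||T|-\lambda_a\bigr|\le\eta$. Add or remove seats until $|T|=\lambda_a$. This increases $|A_a\setminus x(T)|$ by at most $\eta$.
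\end{proof}

\subsection{Proofs of the Lemmas for Many Classes}

\begin{proof}[Proof of Lemma~\ref{lem:collisions}]
Give each seat of $T_a$ the weight $w_a$. For $0\le i\le n$ let $\omega_i$ be the total weight of the seats of the form $(i,r)$ in $\bigcup_aT_a$. Let $\omega=\sum_i\omega_i$, and let $i^*$ maximize $\omega_i$.

The sets $\{r:(i^*,r)\in T_a\}$ are disjoint and have sizes at most $\lambda_a$. Extend them to a partition $R'_1,\dots,R'_k$ with $|R'_a|=\lambda_a$, and let $g$ be the trivial aggregator with $A^g_a=x_{i^*}(R'_a)$. An element of $A_a\setminus A_a^g$ either lies outside $x(T_a)$, or is the nominee of a seat of $T_a$ that belongs to a voter other than $i^*$. Hence
\[
D_w(f)\le w\cdot e+\omega-\omega_{i^*}.
\]

Divide the voters $0,\dots,n$ into two camps by adding them one at a time to the camp that is currently lighter. The final weights $\omega',\omega''$ of the camps differ by at most $\omega_{i^*}$, so $\omega-\omega_{i^*}\le2\min(\omega',\omega'')$. Let $t'_a$ and $t''_a$ count the seats of $T_a$ that belong to the two camps. This is a split with $w\cdot t'=\omega'$ and $w\cdot t''=\omega''$, which proves the first assertion.

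Fix $B$, and let $T'$ and $T''$ be the parts of $\bigcup_{a\in B}T_a$ that belong to the two camps. The set $\bigcup_{a\in B}A_a$ has $|T'|+|T''|$ elements, whereas $x(T')\cup x(T'')$ has at most $|T'|+|T''|-|x(T')\cap x(T'')|$. Therefore
\[
e(B)\ge\E|x(T')\cap x(T'')|=m\Pr[J\in x(T')]\,\Pr[J\in x(T'')].
\]
Here $J$ is as in \eqref{eq:z}, and the two events are independent because they depend on disjoint sets of the variables $z_i$. If voter $i$ has $n_i$ seats in $T'$, then
\[
\Pr[J\in x(T')]=1-\prod_i\Bigl(1-\frac{n_i}m\Bigr)\ge1-\exp\bigl(-t'(B)/m\bigr)\ge\frac{t'(B)}{2m},
\]
as $t'(B)\le m$. The same holds for $T''$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We use the separation argument which shows that the core of a cooperative game lies in its Weber set \cite{Der}. Let $\mathcal C$ be the closed convex set of vectors that are coordinatewise at least some convex combination of the vectors $\kappa^\prec$. We claim that $u\in\mathcal C$.

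Otherwise there is a vector $y$ with $y\cdot u<y\cdot c$ for all $c\in\mathcal C$. Since $\mathcal C$ is closed upwards, $y\ge0$. Choose an order $\prec$ along which $y$ is nonincreasing. Then $y$ is a nonnegative combination of the indicator vectors of initial segments $B$. Each such $B$ has $u(B)\ge t'(B)t''(B)=\kappa^\prec(B)$. So $y\cdot u\ge y\cdot\kappa^\prec$, a contradiction.

The function $c\mapsto\sum_aw_a\psi(c_a/m)$ is increasing and concave. Its value at $u\in\mathcal C$ is therefore at least its value at one of the vectors $\kappa^\prec$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
If $\lambda_2\ge2$, let $b=2$ and $t=\lfloor\lambda_2/2\rfloor$. If $\lambda_2=1$, then $k\ge3$; let $b\ge2$ minimize $w_b$ and let $t=1$. In both cases $t\ge\lambda_2/3$. Take the split with $t''_b=t$ and all other entries of $t''$ zero, and an order in which $b$ is last. Then $w\cdot t'\ge w\cdot t''=w_bt$, $\kappa_b=t(s-t)$, and the other $\kappa_a$ vanish. So
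\[
\Gamma(w)\ge\frac t{\psi(ts/m)}=\max\Bigl(\frac ms,\sqrt{\frac{mt}s}\Bigr)\ge\frac{\gamma(s)}2 .
\]

For the upper bound fix a proper split and an order, and let $\omega=\sum_{a\ge2}w_a\lambda_a=w\cdot t'+w\cdot t''$. Put
\[
\tilde\kappa_a=t'_a\sum_{b\preceq a}w_bt''_b+t''_a\sum_{b\prec a}w_bt'_b .
\]
Then $\tilde\kappa_a\le\kappa_a$ because all weights are at most $1$, and $\tilde\kappa_a\le\lambda_2\omega$. Moreover
\[
\sum_aw_a\tilde\kappa_a=(w\cdot t')(w\cdot t'')\ge\frac\omega2\min(w\cdot t',w\cdot t'').
\]
By \eqref{eq:psi},
\[
\sum_aw_a\psi(\kappa_a/m)\ge\sum_aw_a\psi(\tilde\kappa_a/m)\ge\frac{\sum_aw_a\tilde\kappa_a}{m\max(1,\sqrt{\lambda_2\omega/m})}\ge\frac{\min(w\cdot t',w\cdot t'')}{2\gamma(\omega)}.\qedhere
\]
\end{proof}

\subsection{The Constructions}

In both constructions $f$ depends only on $x_1$. Given $x_i$, a dictatorship of a voter $i\ge2$ is a constant. So its distance from $f$ is an average of distances from $f$ to constants, and it suffices to compare $f$ with constants and with dictatorships of voter $1$.

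\begin{proof}[Proof of Lemma~\ref{lem:ex1}]
Let $g$ be the dictatorship with $A_a^g=x_1(R_a)$, and fix $r\in R_2$. If $x_1^{-1}(1)\in R_1$, obtain $f(x)$ from $g(x)$ by exchanging the classes of the alternatives $1$ and $x_1(r)$. Otherwise let $f(x)=g(x)$.

The class of $j$ is determined by $x_1^{-1}(j)$, except when $j\ne1$ and $x_1^{-1}(j)=r$. In that case it is $1$ with probability $\lambda_1/(m-1)$ and $2$ with probability $(s-1)/(m-1)$. So $v_a=0$ for $a\ge3$, and
\[
v_1=v_2=\frac{m-1}m\cdot\frac{\lambda_1(s-1)}{(m-1)^2}\le\frac{\lambda_1s}{m^2}.
\]
By Lemma~\ref{lem:basic}, $IR(f)\le4v_2/(m\lambda_2)\le4\lambda_1/(mK_H)$.

We turn to the distance. First, $\Pr[f\ne g]=\lambda_1/m$. Next let $g'\ne g$ be a dictatorship of voter $1$, with partition $R'$. If $f(x)=g'(x)$, then an exchange took place, and $x_1^{-1}(1)$ is the unique element of $R'_2\setminus R_2$. This has probability at most $1/m$. Finally, since $s\ge2$, there is a rank $r'\ne r$ in some $R_a$ with $a\ge2$. Always $x_1(r')\in A_a(x)$, so $f$ agrees with any constant with probability at most $\lambda_a/m\le1/2$. Hence $P(f)\ge\min(\lambda_1/m,1/2)\ge\lambda_1/(2m)$.
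\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ex2}]
Consider the $m\times m$ board whose rows are the alternatives and whose columns are the ranks. We shall label its cells by classes, put each alternative $j$ in the class written in the cell $(j,x_1^{-1}(j))$, and then repair the sizes of the classes.

\emph{The labels.} For $a\ge2$ choose disjoint sets $I_a$ of $t'_a$ rows, and disjoint sets $J_a$ of $t''_a$ columns. Class $a$ \emph{claims} all cells in the rows $I_a$ and in the columns $J_a$. Label each claimed cell by its first claimant in the order $\prec$. Let $G_a$ be the union of the rectangles $I_b\times J_{b'}$ for which the $\prec$-maximum of $b$ and $b'$ is $a$. By \eqref{eq:kappa}, $|G_a|=\kappa_a$. The indicator function of the claimed cells with label $a$ is
\[
\one_{j\in I_a}+\one_{r\in J_a}-\one_{(j,r)\in G_a}.
\]

The unclaimed cells form a rectangle with $m-\sum_at'_a$ rows and $m-\sum_at''_a$ columns, so there are $m\lambda_1+\sum_a\kappa_a$ of them. Colour this rectangle as a chessboard. We choose in it disjoint monochromatic sets $E_a$ with $|E_a|=\kappa_a$. To do so, take the sets one after another from the black cells for as long as they fit. Since $\kappa_a\le\lambda_as\le m\lambda_1$, if some set does not fit then fewer than $m\lambda_1$ black cells are left. In that case the white cells suffice for all remaining sets. Label $E_a$ by $a$, and label the rest of the rectangle by $1$. Every label $a$ now occurs exactly $m\lambda_a$ times.

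\emph{The aggregator.} Let $\Phi_a(x)$ be the set of $j$ for which $(j,x_1^{-1}(j))$ has label $a$. For a set $G$ of cells let $N(G)$ be the number of $j$ with $(j,x_1^{-1}(j))\in G$. For $a\ge2$,
\[
|\Phi_a|=\lambda_a-N(G_a)+N(E_a).
\]
If $|G|=\kappa$, then $\E N(G)=\kappa/m$ and $\E[N(G)(N(G)-1)]\le\kappa^2/(m(m-1))$. Since $\kappa\le m^2$,
\[
\Var N(G)\le\frac\kappa m+\frac{\kappa^2}{m^2(m-1)}\le\frac{4\kappa}m .
\]
Thus $\E|N(G)-\kappa/m|\le\min(2\kappa/m,2\sqrt{\kappa/m})=2\psi(\kappa/m)$, and so $\E\bigl||\Phi_a|-\lambda_a\bigr|\le4\psi(\kappa_a/m)$.

Obtain $f(x)$ from $(\Phi_1,\dots,\Phi_k)$ by first moving the surplus of each class $a\ge2$ to class $1$, and then filling the deficit of each class $a\ge2$ from class $1$. Always move the alternatives with the smallest names. For $a\ge2$,
\begin{equation}\label{eq:repair}
\E|A_a\sd\Phi_a|=\E\bigl||\Phi_a|-\lambda_a\bigr|\le4\psi(\kappa_a/m).
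\end{equation}
By Lemma~\ref{lem:basic}(4), $V_w(f)\le4\Psi$.

\emph{The distance.} Fix $a\ge2$, and let $\pi_j$ be the fraction of cells in row $j$ that have label $a$. Since $\sum_j\pi_j=\lambda_a$, we have $\sum_{j\notin I_a}\pi_j\ge t''_a$. For $j\notin I_a$, each cell of row $j$ with label $a$ lies in a column of $J_a$ or in the monochromatic set $E_a$. Using $t''_a\le m/2$ and $m\ge3$, we get
\[
m\pi_j\le t''_a+\frac{m-t''_a+1}2\le\frac{3m}4+\frac12\le\frac{11m}{12}.
\]
So $\min(\pi_j,1-\pi_j)\ge\pi_j/11$ for these rows. For every constant $g$ it follows that
\[
\E|\Phi_a\sd A_a^g|\ge\sum_j\min(\pi_j,1-\pi_j)\ge t''_a/11 .
\]
The same argument with columns in place of rows gives $\E|\Phi_a\sd A_a^g|\ge t'_a/11$ for every dictatorship $g$ of voter $1$. In both cases \eqref{eq:repair} gives
\[
2d_a(f,g)=\E|A_a\sd A_a^g|\ge\E|\Phi_a\sd A_a^g|-4\psi(\kappa_a/m).
\]
Multiply by $w_a$ and sum over $a\ge2$.
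\end{proof}

\section{A Version of the FKN Theorem}\label{sec:FKN}

Lemma~\ref{lem:FKN} is a variant of the theorem of Friedgut, Kalai and Naor \cite{FKN}. Approximation by a sum or a maximum of indicators, with an absolute constant, appears in the work of Filmus on the slice, the biased cube and the symmetric group \cite{Fil16,Fil21}. For general independent summands see \cite{JOW,RS}. We include a direct proof of the form that we need.

\begin{proof}[Proof of Lemma~\ref{lem:FKN}]
We may assume that $\delta$ is smaller than a suitable absolute constant, since otherwise $B_i=0$ will do.

\emph{Rounding to integers.} Let $\varphi_i=|\E\exp(2\pi\sqrt{-1}\,Y_i)|$. By independence, and since $F$ is an integer,
\[
\prod_i\varphi_i\ge\E\cos\Bigl(2\pi\Bigl(\sum_iY_i-F\Bigr)\Bigr)\ge1-2\pi^2\delta .
\]
So $\sum_i(1-\varphi_i)\le-\ln\prod_i\varphi_i=O(\delta)$. Choose $c_i\in\R$ with $\E\cos(2\pi(Y_i-c_i))=\varphi_i$, and let $Z_i$ be the integer nearest to $Y_i-c_i$, with ties rounded down. Since $1-\cos2\pi t\ge8t^2$ for $|t|\le1/2$, we have $\Var(Y_i-Z_i)\le(1-\varphi_i)/8$. Subtract an integer from each $Z_i$ so that $0$ becomes one of its most likely values. This does not change the variances. With $c=\E\sum_i(Y_i-Z_i)$ we obtain
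\begin{equation}\label{eq:int}
\E\Bigl(F-c-\sum_iZ_i\Bigr)^2\le2\delta+2\sum_i\Var(Y_i-Z_i)=O(\delta).
\end{equation}
As $F-\sum_iZ_i$ is an integer, replacing $c$ by a nearest integer at most doubles $|F-c-\sum_iZ_i|$ at every point. So we may take $c$ to be an integer and keep the bound $O(\delta)$ in \eqref{eq:int}. Then also $\E|F-c-\sum_iZ_i|=O(\delta)$.

\emph{The summands often vanish together.} Let $q_i=\Pr[Z_i\ne0]$, and let $Z_i'$ be an independent copy of $Z_i$. Since $0$ is a most likely value,
\[
2\Var Z_i=\E(Z_i-Z_i')^2\ge\Pr[Z_i\ne Z_i']\ge q_i .
\]
By \eqref{eq:int} and $\Var F\le1/4$,
\[
\sum_iq_i\le2\Var\sum_iZ_i\le2\Bigl(\frac12+O(\sqrt\delta)\Bigr)^2\le\frac23 .
\]
Hence all the $Z_i$ vanish with probability at least $1/3$. For small $\delta$ this forces $c\in\{0,1\}$. If $c=0$, let $F^*=F$. If $c=1$, let $F^*=1-F$ and replace each $Z_i$ by $-Z_i$. In both cases $\E|F^*-\sum_iZ_i|=O(\delta)$.

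\emph{Rounding to indicators.} Let $B_i=\one_{Z_i\ge1}$, so that $|Z_i-B_i|$ is the distance from $Z_i$ to $\{0,1\}$. The events ``$Z_i$ is the only nonzero summand'' are disjoint, so
\[
\E\Bigl|F^*-\sum_iZ_i\Bigr|\ge\sum_i\E|Z_i-B_i|\cdot\Pr[Z_l=0\text{ for all }l\ne i]\ge\frac13\sum_i\E|Z_i-B_i| .
\]
Therefore $\E|F^*-\sum_iB_i|=O(\delta)$. This finishes the case $c=0$.

Suppose that $c=1$. Let $\beta_i=\E B_i$ and $\beta=\sum_i\beta_i$, and let $i^*$ maximize $\beta_i$. Since $\E F^*\ge1/2$, we have $\beta\ge1/2-O(\delta)\ge1/3$. Moreover
\[
\frac16\,\beta(\beta-\beta_{i^*})\le\frac13\sum_{i<l}\beta_i\beta_l\le\Pr\Bigl[\sum_iB_i=2\Bigr]=O(\delta).
\]
So $\sum_{i\ne i^*}\beta_i=O(\delta)$, and hence $\E|F-(1-B_{i^*})|=O(\delta)$. The lemma holds with the function $1-B_{i^*}$ in coordinate $i^*$ and zero in the other coordinates.
\end{proof}

\section{Strategy Proofness}\label{sec:SP}

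Falik and Friedgut also consider the following notion of manipulation. For each alternative $j$ and rank $r$, fix a strict linear order $<_{r,j}$ on the $k$ classes. It records how a voter who puts $j$ at rank $r$ compares the possible fates of $j$. The total manipulation power of $f$ is
\[
M(f)=\sum_{i\in[n]}\sum_{j\in[m]}\Pr\bigl[f_j(x)<_{x_i^{-1}(j),j}f_j(x_{-i},y_i)\bigr].
\]
They deduce from Theorem~\ref{thm:FF} that $f$ is $O_H(\mathrm{poly}(m)M(f))$-close to a trivial aggregator. Their reduction, combined with our results, gives the following.

\begin{corollary}\label{cor:SP}
For every choice of the orders, $P(f)=O(m^2M(f)/s)$. For SWFs and SCFs, $P(f)=O(mM(f))$ and $\Ham(f)=O(M(f))$.
\end{corollary}

\begin{proof}
Suppose that $x_i$ and $y_i$ give $j$ the same rank, and that $f_j(x)\ne f_j(x_{-i},y_i)$. Then exactly one of the two moves between these profiles is a manipulation for $j$. Summing \eqref{eq:ES} over $a\in[k]$ gives
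\[
M(f)\ge\frac12\sum_{i,j}\Pr\bigl[x_i^{-1}(j)=y_i^{-1}(j),\ f_j(x)\ne f_j(x_{-i},y_i)\bigr]\ge\frac1{2m}\sum_{a\ge1}v_a=\frac{\rho(f)}2 .
\]
Now apply \eqref{eq:PV} and Theorem~\ref{thm:test}.
\end{proof}

\section{Further Work}\label{sec:further}

Our lower bounds concern violations of IR. The proof of Corollary~\ref{cor:SP} uses only those manipulations that keep the rank of $j$ fixed, and we have not determined the optimal bound in terms of $M(f)$ for every $H$.

By Theorem~\ref{thm:test}, an SWF with $\Ham(f)=1-o(1)$ fails the test with probability bounded away from zero, uniformly in $m$ and $n$. It would be interesting to find the least such probability as $m\to\infty$.

Finally, Lemma~\ref{lem:linear} uses the invariance of the law of a vote under exchanging two alternatives. We do not know which other distributions of votes admit a structure theorem with constants independent of $m$.

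\end{document}
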